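\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\p}[2]{\{#1, \ldots, #2\}}
\newcommand{\pij}{\p{i}{j}}
\newcommand{\bn}{\mathrm{bn}}

\begin{document}

\title{A Short Proof of the Quadratic Time Bound\\ for Bottleneck Bichromatic Non-crossing Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $n$ red and $n$ blue points in convex position, to be joined in red-blue pairs by disjoint segments, with the longest segment as short as possible. Savi\'c and Stojakovi\'c showed that such a matching can be computed in $O(n^2)$ time. We give a short, self-contained proof of their theorem. We cut the polygon along a diameter and show, by one exchange argument, that only $O(n)$ explicitly described pairs are needed within the two halves. The usual dynamic program over intervals, restricted accordingly, then runs in quadratic time.

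The same exchange also gives a short proof of their $O(n)$ bound for points on a circle.
\end{abstract}

\section{Introduction}

\subsection{Bottleneck matchings}

Let $P$ consist of $n$ red and $n$ blue points in the plane. By a \emph{matching} of $P$ we always mean a partition of $P$ into red-blue pairs whose segments are pairwise disjoint. The \emph{value} $\bn(M)$ of a matching $M$ is the largest length of its segments, and a \emph{bottleneck matching} is a matching of the smallest value.

\subparagraph{Related work}

In the monochromatic problem any two points may be paired. Abu-Affash, Carmi, Katz and Trabelsi~\cite{abu2014} proved that this problem is NP-hard, and solved it in $O(n^3)$ time for points in convex position. Savi\'c and Stojakovi\'c~\cite{savic2017} lowered the latter bound to $O(n^2)$.

The bichromatic problem is also NP-hard~\cite{carlsson2015}. For convex position, dynamic programming over intervals solves it in $O(n^3)$ time~\cite{abu2014,biniaz2014,carlsson2015}, and for points on a circle Biniaz, Maheshwari and Smid~\cite{biniaz2014} obtained $O(n\log n)$. In~\cite{savic2018}, Savi\'c and Stojakovi\'c improved these bounds to $O(n^2)$ and $O(n)$. Their tools were applied to other objective functions in~\cite{mantas2021}. We know of no other proof of the quadratic bound.

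The proof in~\cite{savic2018} first develops a theory of \emph{orbits}, the classes within which points can be matched. It then shows that some bottleneck matching has at most three \emph{cascades} of diagonals, and handles a single cascade by two coupled dynamic programs. For three cascades there is a separate search, which is fast because there are only $O(n)$ \emph{candidate pairs}. This count rests on a polarity lemma, proved by a case analysis of the parities of orbits in several regions of the plane.

\subparagraph{Our results}

We reprove that a bottleneck matching of points in convex position can be found in $O(n^2)$ time and space (Theorem~\ref{thm:convex}). The proof uses no orbits, cascades, turning angles or polarity lemma, and the algorithm fills in a single table. The new step is to cut the polygon along a diameter. For points on one side of it, an elementary inequality (Proposition~\ref{prp:short}) lets us assume that every matched pair is determined by its endpoint farther from the diameter, together with a direction. The pairs joining the two sides are nested, so they are cheap for the dynamic program.

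We also reprove the $O(n)$ bound for points on a circle (Theorem~\ref{thm:circle}), without the orbit graph of~\cite{savic2018}. Neither proof relies on a result from the literature.

Several ideas are borrowed. The plan of finding $O(n)$ candidates, each charged to one of its endpoints, comes from~\cite{savic2017,savic2018}, although our candidates are different. Exchanging two pairs is a standard operation on non-crossing matchings~\cite{hernando2002}, and it occurs in the polarity lemma of~\cite{savic2018}. Restricting an interval recurrence to lists of candidates is known as sparsification in RNA folding~\cite{wexler2007,backofen2011}. Splitting a convex polygon at a diameter has been used to construct spanners~\cite{biniaz2016}. The sources for the circle case are given in Section~\ref{sec:circle}.

\subsection{Preliminaries and organization}

As in~\cite{savic2018}, the points of $P$ are the vertices of a convex polygon and are given in cyclic order. Arithmetic operations and comparisons take constant time. We number the points $p_1,\ldots,p_{2n}$ counterclockwise, starting wherever convenient, and often write $i$ for $p_i$. Pairs are written $(i,j)$ with $i<j$. An \emph{interval} is a set $\pij$ of consecutive points; intervals do not wrap around, and $\p{i}{i-1}$ is empty.

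Two pairs cross exactly when their endpoints interleave. A matching always exists: pair two neighboring points of different colors, remove them, and repeat.

\begin{definition}[Balanced, Closed]
A set of points is \emph{balanced} if exactly half of its points are red. It is \emph{closed} under a matching $M$ if it is a union of pairs of $M$.
\end{definition}

Closed sets are balanced. If $(i,j)\in M$, then no pair of $M$ crosses $(i,j)$, so both $\pij$ and $\p{i+1}{j-1}$ are closed under $M$.

Section~\ref{sec:flips} describes the exchange and a situation in which it does not increase the value. Section~\ref{sec:convex} derives the quadratic algorithm, and Section~\ref{sec:circle} treats the circle.

\section{Flips and their properties}
\label{sec:flips}

\begin{definition}[Flip, Span]
Let a matching $M$ contain $(a,d)$ and $(b,c)$, where $a<b<c<d$. Replacing these pairs by $(a,b)$ and $(c,d)$ is called a \emph{flip}, provided that the result is a matching. The \emph{span} of $M$ is $\sum_{(i,j)\in M}(j-i)$.
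\end{definition}

A flip decreases the span by $2(c-b)>0$. The first proposition finds a flip wherever the interval of a pair splits into two balanced parts.

\begin{proposition}
\label{prp:flip}
Let $(i,j)$ be a pair of a matching $M$, let $i<k\le j$, and suppose that $\p{k}{j}$ is balanced. Then $M$ has a flip with $i\le a<b<k\le c<d\le j$.
\end{proposition}

\begin{proof}
Consider the pairs of $M$ that join $\p{i}{k-1}$ to $\p{k}{j}$. They are nested, and $(i,j)$ is one of them. Their endpoints in $\p{k}{j}$ form a balanced set, because the other points of $\p{k}{j}$ are matched among themselves. So both colors occur among these endpoints, and there are two such pairs $(a,d)$ and $(b,c)$, with $a<b$ and consecutive in the nesting order, for which $c$ and $d$ differ in color. Then $a$ and $b$ differ in color too.

A pair that crosses $(a,b)$ or $(c,d)$, but neither $(a,d)$ nor $(b,c)$, must join $\p{a+1}{b-1}$ to $\p{c+1}{d-1}$. Since $(a,d)$ and $(b,c)$ are consecutive, $M$ has no such pair.
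\end{proof}

To control the lengths of the new pairs, we fix a diameter. Until the end of Section~\ref{sec:convex}, the points are numbered so that $p_1$ and $p_m$, for some $m$, are a farthest pair of $P$, regardless of color.

\begin{definition}[Chain, Height]
The two \emph{chains} are the intervals $\p{1}{m}$ and $\p{m+1}{2n}$. The \emph{height} $y(i)$ of a point $i$ is its distance from the line $p_1p_m$.
\end{definition}

\begin{proposition}
\label{prp:short}
Let $a<b<k\le c<d\le j$ be points of one chain, and suppose that $y(k)\le y(j)$. Then
\[
|p_ap_b|\le|p_ap_d| \qquad\text{and}\qquad |p_cp_d|\le|p_ap_d|.
\]
The same is true if instead $a>b>k\ge c>d\ge j$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\coordinate (u) at (0,0);
\coordinate (a) at (0.7,1.6);
\coordinate (b) at (1.5,2.9);
\coordinate (k) at (2.4,3.75);
\coordinate (c) at (4.2,4.5);
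\coordinate (d) at (5.8,4.5);
\coordinate (j) at (7.2,4.1);
\coordinate (v) at (10,0);
\draw[gray!70] (u)--(a) (b)--(k)--(c) (d)--(j)--(v)--(u);
\draw[dotted] (u)--(c)--(v);
\draw[very thick] (a)--(d) (b)--(c);
\draw[very thick,dashed] (a)--(b) (c)--(d);
\foreach \q/\w in {u/left,a/left,b/left,k/above,c/above,d/above,j/above,v/right}
  {\fill (\q) circle (2.2pt); \node[\w] at (\q) {$\q$};}
\end{tikzpicture}
\caption{If $uv$ is a diameter and $k$ is not higher than $j$, then neither dashed segment is longer than the segment from $a$ to $d$.}
\label{fig:flip}
\end{figure}

\begin{proof}
After an isometry, possibly a reflection, the diameter is a segment $uv$ of the $x$-axis with $u$ on the left, and $a,b,k,c,d,j$ appear in this order along the upper boundary of the polygon from $u$ to $v$; see Figure~\ref{fig:flip}. This covers both orders in the statement. Heights on this chain are now $y$-coordinates.

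Every point of $P\setminus\{u,v\}$ is within distance $|uv|$ of both $u$ and $v$, so it lies strictly between the vertical lines through them. Hence the upper boundary is the graph of a concave function. For two of its vertices $q$ and $r$, with $q$ to the left of $r$, let $\theta(q,r)\in(-\pi/2,\pi/2)$ be the angle of inclination of the segment $qr$. By concavity, $\theta(q,r)$ does not increase when $q$ or $r$ moves to the right. Therefore
\[
\theta(a,b)\ge\theta(a,d)\ge\theta(b,d)\ge\theta(k,j)\ge0 .
\]
In particular, $b$ lies in the axis-parallel rectangle with opposite corners $a$ and $d$, which proves the first inequality.

For the second one we compare the triangles $acd$ and $ucv$:
\begin{align*}
\angle cad &= \theta(a,c)-\theta(a,d)\le\theta(u,c)=\angle cuv,\\
\angle acd &= \pi-\theta(a,c)+\theta(c,d)\ge\pi-\theta(u,c)+\theta(c,v)=\angle ucv.
\end{align*}
As $uv$ is a longest side of the triangle $ucv$, we have $\angle cuv\le\angle ucv$. Thus $\angle cad\le\angle acd$, and the sides opposite to these angles satisfy $|p_cp_d|\le|p_ap_d|$.
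\end{proof}

\section{Finding bottleneck matchings}
\label{sec:convex}

\subsection{Pairs within a chain}

\begin{definition}[Candidate]
\label{def:candidate}
From a point $j$, walk along its chain in one of the two directions. Stop at the first point $k$, if there is one, such that $y(k)\le y(j)$ and the interval with endpoints $j$ and $k$ is balanced. Every interval obtained in this way is a \emph{candidate}.
\end{definition}

There are two walks from each point, so there are at most $4n$ candidates.

\begin{lemma}
\label{lem:candidates}
There is a bottleneck matching $M$ such that $\pij$ is a candidate for every pair $(i,j)\in M$ whose endpoints lie on the same chain.
\end{lemma}

\begin{proof}
Take a bottleneck matching $M$ of the smallest span, and let $(i,j)\in M$ have both endpoints on one chain. We may assume that $y(i)\le y(j)$: the other case is the mirror image, since flips, span, candidates and both propositions are symmetric in the two directions.

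The interval $\pij$ is balanced, so the walk from $j$ toward $i$ stops at some $k\ge i$. Suppose that $k>i$. Since $\p{k}{j}$ is balanced, Proposition~\ref{prp:flip} gives a flip with $i\le a<b<k\le c<d\le j$. Since $y(k)\le y(j)$, Proposition~\ref{prp:short} shows that neither new pair is longer than the old pair $(a,d)$. The flip thus produces a bottleneck matching of smaller span, a contradiction. Hence $k=i$.
\end{proof}

\subsection{The dynamic program}

We match an interval either by pairing its two endpoints, or by splitting off a candidate at one of its ends. Put $S(i,i-1)=0$, and for $1\le i\le j\le 2n$ define
\begin{equation}
\label{eq:rec}
S(i,j)=\min
\begin{cases}
\max\{|p_ip_j|,\,S(i+1,j-1)\} & \text{if $i$ and $j$ differ in color,}\\
\max\{S(i,k),\,S(k+1,j)\} & \text{for each candidate $\p{i}{k}$, $k<j$,}\\
\max\{S(i,l-1),\,S(l,j)\} & \text{for each candidate $\p{l}{j}$, $l>i$.}
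\end{cases}
\end{equation}
The minimum is taken over all the listed terms, and it is $\infty$ if there are none.

\begin{lemma}
\label{lem:recurrence}
The value of a bottleneck matching is $S(1,2n)$.
\end{lemma}

\begin{proof}
Each term of~\eqref{eq:rec} corresponds to putting a red-blue pair around a matching of an interval, or to joining matchings of two adjacent intervals. Neither operation creates a crossing. By induction, every finite $S(i,j)$ is the value of a matching of $\pij$.

Now let $M$ be as in Lemma~\ref{lem:candidates}. It suffices to show that $S(i,j)\le\bn(M)$ for every interval $\pij$ closed under $M$. We use induction on its size, the empty interval being trivial. If $(i,j)\in M$, then $\p{i+1}{j-1}$ is closed, and the first line of~\eqref{eq:rec} gives the bound.

Otherwise, $M$ contains pairs $(i,k)$ and $(l,j)$ with $i<k<l<j$. If $k\le m$, then $(i,k)$ lies within the first chain, and if $k>m$, then $(l,j)$ lies within the second. So $\p{i}{k}$ or $\p{l}{j}$ is a candidate. This candidate and its complement in $\pij$ are smaller closed intervals, and the second or the third line of~\eqref{eq:rec} gives the bound.
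\end{proof}

\begin{algorithm}[ht]
\caption{Bottleneck matching in convex position}
\label{alg:convex}
\begin{algorithmic}[1]
\State Find a farthest pair, and renumber the points so that it is $p_1,p_m$.
\State Perform the walks of Definition~\ref{def:candidate}, and store each candidate at both of its endpoints.
\State Compute all $S(i,j)$ by~\eqref{eq:rec}, shorter intervals first, recording a minimizing term for each.
\State Follow the recorded terms from $S(1,2n)$, and output the pairs they use.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:convex}
For any $n$ red and $n$ blue points in convex position, Algorithm~\ref{alg:convex} computes a bottleneck matching and its value in $O(n^2)$ time and space.
\end{theorem}

\begin{proof}
Correctness follows from Lemma~\ref{lem:recurrence} and the first paragraph of its proof. Step~1 inspects all $O(n^2)$ pairs. Step~2 consists of $4n$ walks, each taking $O(n)$ time if we keep a running count of the colors. In Step~3, the entry $S(i,j)$ costs constant time plus a scan of the candidates that start at $i$ or end at $j$. Each of the at most $4n$ candidates is scanned for at most $4n$ entries, so the whole table takes $O(n^2)$ time. Step~4 outputs $n$ pairs and makes fewer than $n$ splits. The table dominates the space.
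\end{proof}

\section{Points on a circle}
\label{sec:circle}

Now let $P$ lie on a circle. From the previous sections we need only Proposition~\ref{prp:flip}.

We group the points into levels and cut the circle open, two devices familiar from minimum-cost matching~\cite{werman1986,buss1998}. The levels are the orbits of~\cite{savic2018}. That it suffices to match neighbors within a level is due to~\cite{biniaz2014}, and the matchings $M_t$ below and their evaluation are essentially those of~\cite{savic2018}. Our contribution here is a direct proof that one of them is optimal.

Let $z_i$ be the excess of red over blue points in $\p{1}{i}$. As $z_0=z_{2n}=0$, these numbers form a closed walk on the integers, in which a red point is a step up and a blue point is a step down.

\begin{definition}[Level, $M_t$]
The \emph{level} of a point $i$ is $\max\{z_{i-1},z_i\}$. For $t\in\{z_1,\ldots,z_{2n}\}$, let $M_t$ be the set of pairs obtained by joining each red point of level greater than $t$, and each blue point of level at most $t$, to the next point of the same level in counterclockwise order.
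\end{definition}

The points of level $\ell$ are the steps between $\ell-1$ and $\ell$, so their colors alternate around the circle.

To \emph{cut after $s$} means to order the points as $s+1,\ldots,2n,1,\ldots,s$. Intervals, flips and span then refer to positions in this order, while the levels stay as they are.

\begin{lemma}
\label{lem:noflip}
Cut after $s$, and let $t=z_s$. If a matching $M$ has no flip, then $M=M_t$.
\end{lemma}

\begin{proof}
Let $(i,j)\in M$, with $i$ coming first. The walk has the same value just before $i$ and just after $j$. By Proposition~\ref{prp:flip} it does not take this value in between, so it stays on one side of it. Thus $j$ is the next point after $i$ on the level of $i$.

Consequently, on each level $M$ pairs the first point with the second, the third with the fourth, and so on. The walk starts at $t$, so the first point of level $\ell$ is red if $\ell>t$ and blue if $\ell\le t$. Since the colors alternate, $M=M_t$.
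\end{proof}

\begin{lemma}
\label{lem:threshold}
Every $M_t$ is a matching, and at least one of them is a bottleneck matching.
\end{lemma}

\begin{proof}
Given $t$, cut after a point $s$ with $z_s=t$. A matching of the smallest span has no flip, so it equals $M_t$ by Lemma~\ref{lem:noflip}.

For the second claim, assign to each pair the shorter closed arc between its points, breaking ties arbitrarily. Let $M$ be a bottleneck matching with the smallest total arc length. Its pairs do not cross and no arc exceeds a semicircle, so any two of its arcs are nested or disjoint. The maximal arcs are thus disjoint and leave part of the circle uncovered. We cut there, so that the interval of each pair of $M$ consists of the points on its arc.

A flip would now replace $(a,d)$ and $(b,c)$ by two pairs whose arcs are disjoint parts of the arc of $(a,d)$. This would decrease the total arc length without increasing the value. So $M$ has no flip, and Lemma~\ref{lem:noflip} applies.
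\end{proof}

\begin{theorem}
\label{thm:circle}
For $n$ red and $n$ blue points given in their order around a circle, a bottleneck matching can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
The levels form a range of at most $n$ integers, so one pass distributes the points, in order, into lists by level. From these lists we compute $r_\ell$, the largest distance from a red point of level $\ell$ to the next point of that level, and $b_\ell$, the same quantity for blue points. With empty maxima read as $0$,
\[
\bn(M_t)=\max\Big\{\max_{\ell>t}r_\ell,\ \max_{\ell\le t}b_\ell\Big\}.
\]
The suffix maxima of $(r_\ell)$ and the prefix maxima of $(b_\ell)$ give all these values. We output an $M_t$ of the smallest value, which is a bottleneck matching by Lemma~\ref{lem:threshold}. Every step takes linear time.
\end{proof}

\end{document}
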